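\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}

\begin{document}

\title[Generalized Quadrangles of Prime Order]{Generalized Quadrangles of Prime Order with a Large Sylow Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We determine the generalized quadrangles of order $(p,p)$ and of order $(p-1,p+1)$ whose automorphism group has order divisible by $p^3$. They are the symplectic quadrangle $W(p)$, its dual $Q(4,p)$, and the Ahrens--Szekeres quadrangle $AS(p)$. Nothing is assumed about the structure of the group or about the way it acts. As a consequence, a quadrangle of order $(p,p)$ is classical as soon as the stabilizer of one point is transitive on the opposite points, and $AS(p)$ is the only point-transitive thick quadrangle with $p^3$ points.
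\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A {\em generalized quadrangle} of order $(s,t)$ is a geometry of points and lines in which every line has $s+1$ points, every point is on $t+1$ lines, two points are on at most one line, and a point off a line is collinear with exactly one point of that line. It is called {\em thick} if $s,t\ge 2$. Our reference for the subject is \cite{PT}.

Let $p$ be an odd prime. The only known quadrangles of order $(p,p)$ are the classical ones, $W(p)$ and its dual $Q(4,p)$. The only known quadrangle of order $(p-1,p+1)$ is the quadrangle $AS(p)$ of Ahrens and Szekeres \cite{AS}. Whether there are others is an old problem. There are none for $p=3$ \cite[Chapters 5 and 6]{PT}, and, as far as we know, every larger prime is open. An attempt to obtain new quadrangles of odd order from graphs defined by monomials was shown to fail in \cite{DLW,HLL}; see also \cite{LW}.

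For projective planes there is a satisfactory answer once the Sylow $p$-subgroup is large: a plane of order $p$ with a collineation group of order $p^2$ is Desarguesian. This is the geometric form of the theorem on planar functions of Gluck \cite{Glu}, Hiramine \cite{Hira}, and R\'onyai and Sz\H{o}nyi \cite{RS}. The comparable theorems for quadrangles prescribe the group or its action. Bloemen, Thas and Van Maldeghem \cite{BTV} proved that an elation quadrangle of order $(p,t)$ is classical. For $t=p$, their group has order $p^3$ and is required to fix every line through some point and to act regularly on the points not collinear with that point. Kantor \cite{Kan} and K.~Thas \cite{Tha} determined the quadrangles of order $(s,s)$ having full groups of symmetries about two disjoint lines. De Winter and K.~Thas \cite{DT1,DT2} treated quadrangles on whose points an abelian group, or a three-dimensional Heisenberg group of odd order, acts regularly; see also \cite{DST}.

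Here we ask what can be said when only the order of the group is known. Theorem~A (for order $(p,p)$) and Theorem~B (for order $(p-1,p+1)$) show that divisibility by $p^3$ is enough to identify the quadrangle. Theorem~A is the exact counterpart of the theorem for planes: in both cases the group is smaller by a factor $p$ than a Sylow $p$-subgroup of the classical example. Two characterizations by transitivity follow at once; they are Theorems~C and D. We do not settle the problem without a hypothesis on the group.

Both proofs have three steps. We first find a central subgroup of order $p$ whose orbits are the points of an affine plane; the main obstacle here is removed by a parity argument on the multiplicity of an eigenvalue. The theorem for planes then shows that this plane is $\AG(2,p)$. Finally, the quadrangle is described by a function of two points of $\AG(2,p)$, and the quadrangle axiom says that certain restrictions of this function are permutation polynomials of $\F_p$. Two of the power sums in Hermite's criterion determine the function. The first one bounds its degree, and the leading coefficient of the second is a single binomial coefficient.

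%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of Theorems A and B}\label{s2}

Throughout the paper, $p$ is an odd prime.

\medskip
\noindent{\bf Theorem A.} {\em Let $\cS$ be a generalized quadrangle of order $(p,p)$. Then $p^3$ divides $|\Aut\cS|$ if and only if $\cS$ is isomorphic to $W(p)$ or to $Q(4,p)$.}

\medskip
\noindent{\bf Theorem B.} {\em Let $\cS$ be a generalized quadrangle of order $(p-1,p+1)$. Then $p^3$ divides $|\Aut\cS|$ if and only if $\cS$ is isomorphic to $AS(p)$.}

\medskip
We will recognize these quadrangles in the following form. For $P,Q\in\F_p^2$, put $[P,Q]=P_1Q_2-P_2Q_1$. By a {\em lift} of a line $\ell$ of $\AG(2,p)$ we mean a set
\begin{equation}\label{2.1}
\bigl\{(Q,\,i+[P,Q]):Q\in\ell\bigr\}\subset\F_p^2\times\F_p,\qquad P\in\ell,\ i\in\F_p.
\end{equation}
\begin{itemize}
\item[(i)] The points of $W(p)$ are the elements of $\F_p^2\times\F_p$, the lines $\ell$ of $\AG(2,p)$, and one more point $x$. Its lines are the lifts of the lines $\ell$, each with the point $\ell$ adjoined, and the parallel classes of $\AG(2,p)$, each with the point $x$ adjoined.
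\item[(ii)] The points of $AS(p)$ are the elements of $\F_p^2\times\F_p$. Its lines are the lifts and the sets $\{P\}\times\F_p$.
\end{itemize}
To see (i), send $(P,i)$ to the point $\langle(1,P_1,P_2,i)\rangle$ of $\PG(3,p)$ and use the alternating form $X_0Y_3-X_3Y_0-X_1Y_2+X_2Y_1$. The geometry in (ii) is the Payne derivation of $W(p)$ at $x$, which is $AS(p)$ \cite[Chapter 3]{PT}. The $p^3$ maps $(P,i)\mapsto(P+U,\,i+[U,P]+j)$, where $U\in\F_p^2$ and $j\in\F_p$, form a group of automorphisms of both geometries. So only the ``only if'' parts of the theorems need proof.

Three published results will be used.

\begin{thm}\label{T2.1}\cite{RS}
A projective plane of order $p$ that admits a collineation group of order $p^2$ is isomorphic to $\PG(2,p)$.
\end{thm}

\begin{thm}\label{T2.2}\cite{Ben}, \cite[1.9.1]{PT}
Let $\theta$ be an automorphism of a generalized quadrangle of order $(s,t)$. If $\theta$ fixes $f_0$ points and moves $f_1$ points to collinear points, then $(t+1)f_0+f_1\equiv st+1\pmod{s+t}$.
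\end{thm}

\begin{thm}\label{T2.3}\cite{Seg}, \cite[Chapter 10]{Hirs}
In $\PG(2,q)$, $q$ odd, every set of $q$ points, no three collinear, is contained in a set of $q+1$ points, no three collinear.
\end{thm}

A generalized quadrangle has no triangles, so pairwise collinear points lie on one line. The {\em projection} of a point $P$ on a line $M$ is $P$ if $P\in M$, and is otherwise the point of $M$ collinear with $P$. A {\em symmetry} about a point $x$ is an automorphism that fixes $x$ and all points collinear with $x$. Symmetries about a line are defined dually.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem A}

Let $\cS$ have order $(p,p)$ and let $G\le\Aut\cS$ have order $p^3$. We repeatedly use the fact that a $p$-group acts on a set of size $p$ either trivially or as a transitive group of order $p$. In particular, an element of $G$ that fixes two points of a line fixes all of them, and dually.

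\subsection{Existence of a symmetry in the center of $G$}\label{s3.1}\

\medskip
We show that the center of $G$ has a subgroup $Z$ of order $p$ that consists of symmetries about a point or a line fixed by $G$.

First note that
\begin{equation}\label{3.1}
\text{an element $\theta\in G$ that fixes the vertices of an ordinary quadrangle is $1$.}
\end{equation}
Indeed, the four vertices do not all have the same projection on a line. So every line fixed by $\theta$ has two fixed points and is fixed pointwise. Dually, all lines through a fixed point are fixed. Since $\cS$ is connected, $\theta=1$.

The number of flags of $\cS$ is $(p+1)^2(p^2+1)$, so $G$ fixes a flag $(x,L)$. Let $X$ be the set of the $p$ points of $L$ other than $x$, and let $Y$ be the set of the $p$ lines through $x$ other than $L$. Let $\cP$ be the set of the $p^3$ points different from and not collinear with $x$, and let $\cL$ be the set of the $p^3$ lines disjoint from $L$. Every point of $\cP$ is on $p$ lines of $\cL$, and every line of $\cL$ has $p$ points in $\cP$. For $P\in\cP$, let $\pi(P)\in X$ be the projection of $P$ on $L$. If $P\in M\in\cL$, then $x$, $\pi(P)$, $P$ and the projection of $x$ on $M$ are the vertices of an ordinary quadrangle. Hence
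\begin{equation}\label{3.2}
\text{no element $\theta\ne1$ of $G$ fixes a flag $(P,M)$ with $P\in\cP$, $M\in\cL$.}
\end{equation}

Up to duality, there are two cases.

\medskip
{\bf Case 1.} Assume that $G$ acts trivially on $Y$. (This is the situation of \cite{BTV}.) The stabilizer of $P\in\cP$ fixes the projections of $P$ on all lines through $x$, so it is trivial by \eqref{3.1}. Thus $G$ is regular on $\cP$.

If $G$ is not abelian, let $Z$ be its commutator subgroup, which is central of order $p$. On each line through $x$, $G$ induces a group of order at most $p$. Hence $Z$ consists of symmetries about $x$.

Now let $G$ be abelian. The $p^2$ lines other than $L$ through the points of $X$ are the lines $P\pi(P)$, $P\in\cP$, so $G$ is transitive on them. The stabilizer $Z$ of one of these lines has order $p$ and fixes them all. Hence $Z$ consists of symmetries about $L$.

\medskip
{\bf Case 2.} Assume that $G$ is transitive on both $X$ and $Y$. The kernel of the action on $X\cup Y$ is a normal subgroup of index at most $p^2$, so it contains a central subgroup $Z$ of order $p$.

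If $Z$ fixes a line $\ne L$ through some $y\in X$, then it fixes all lines through $y$. Since $Z$ is central and $G$ is transitive on $X$, it follows that $Z$ consists of symmetries about $L$. Dually, if $Z$ fixes a point $\ne x$ of some $K\in Y$, then $Z$ consists of symmetries about $x$. It remains to rule out the following possibility:
\begin{equation}\label{3.3}
\begin{cases}
\text{$Z$ is regular on the $p$ lines $\ne L$ through $y$, for every $y\in X$,}\\
\text{$Z$ is regular on the $p$ points $\ne x$ of $K$, for every $K\in Y$.}
\end{cases}
\end{equation}

Assume \eqref{3.3}. Then $Z$ fixes no element of $\cP\cup\cL$, so the sets $\bar\cP$ and $\bar\cL$ of $Z$-orbits have size $p^2$. Define a matrix $N$ with rows indexed by $\bar\cP$ and columns by $\bar\cL$ as follows. The entry $N(\bar P,\bar M)$ is the number of lines of $\bar M$ through a given point of $\bar P$, which is also the number of points of $\bar P$ on a given line of $\bar M$. All points of $\bar P$ are collinear with the same point of $X$, so this number is $0$ or $1$. Each row and each column of $N$ has $p$ entries equal to $1$. Let $J$ be the all-one matrix.

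\medskip
$1^\circ$ We claim that
\begin{equation}\label{3.4}
NN^TN=2pN+(p-2)J.
\end{equation}

Fix $P\in\bar P$. The $(\bar P,\bar M)$ entry on the left counts the triples $(M',Q,M)\in\cL\times\cP\times\bar M$ with $P,Q\in M'$ and $Q\in M$. A line $M$ through $P$ occurs in $2p-1$ triples, namely those with $M'=M$ or $Q=P$. If $P\notin M$, then $Q$ must be the projection of $P$ on $M$, and $M'=PQ$. So $M$ occurs in exactly one triple, unless $PQ$ meets $L$ or $Q$ is collinear with $x$, in which case it occurs in none.

By the first part of \eqref{3.3}, exactly one line $M_1\in\bar M$ meets $P\pi(P)$. All lines of $\bar M$ meet the same $K\in Y$, and by the second part of \eqref{3.3}, exactly one line $M_2\in\bar M$ contains the projection of $P$ on $K$. For $P\notin M$, the two exceptions above are $M=M_1$ and $M=M_2$, respectively.

If $N(\bar P,\bar M)=1$, then the line of $\bar M$ through $P$ is both $M_1$ and $M_2$, and the number of triples is $(2p-1)+(p-1)=3p-2$. If $N(\bar P,\bar M)=0$, then $M_1\ne M_2$. (Otherwise the projection of $P$ on $M_1$ would be a point of $P\pi(P)$ collinear with $x$, that is, $\pi(P)$; but $M_1$ is disjoint from $L$.) The number of triples is then $p-2$. This proves \eqref{3.4}.

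\medskip
$2^\circ$ The group $\bar G=G/Z$ has order $p^2$, so it is abelian. We claim that it is regular on $\bar\cP$.

If not, some $\theta\in G\setminus Z$ fixes an orbit $\bar P$. Multiplying $\theta$ by an element of $Z$, we may assume that $\theta$ fixes a point $P\in\bar P$. There are $p$ orbits in $\bar\cP$ with projection $\pi(P)$, and $\theta$ fixes one of them, hence all of them. Since $\bar G$ is abelian and transitive on $X$, $\theta$ fixes every element of $\bar\cP$. On the other hand, by \eqref{3.2}, $\theta$ permutes cyclically the $p$ lines of $\cL$ through $P$. Therefore the $p$ columns of $N$ having a $1$ in row $\bar P$ are equal. If $\bar M$ is one of them, the $(\bar P,\bar M)$ entry of \eqref{3.4} reads $p^2=3p-2$, which is false for $p>2$.

\medskip
$3^\circ$ Put $B=NN^T$. The diagonal entries of $B$ equal $p$, and \eqref{3.4} gives
\begin{equation}\label{3.5}
B^2=2pB+p(p-2)J.
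\end{equation}
By $2^\circ$, we may identify $\bar\cP$ with $\bar G$. Since $B$ commutes with $\bar G$, the characters $\chi$ of $\bar G$ form a basis of eigenvectors of $B$, with eigenvalues
\[
\lambda_\chi=\sum_{g\in\bar G}B(1,g)\chi(g).
\]
The trivial character has eigenvalue $p^2$. Every other character is annihilated by $J$, so $\lambda_\chi\in\{0,2p\}$ by \eqref{3.5}. Let $r$ be the number of characters with $\lambda_\chi=2p$. Taking the trace of $B$, we get $p^3=p^2+2pr$, i.e.,
\[
r=\frac{p(p-1)}2.
\]
The entries of $B$ are integers, so the set of these $r$ characters is closed under Galois conjugation. A nontrivial character of $\bar G$ has $p-1$ or $p(p-1)$ conjugates. Hence $p-1$ divides $r$, which is impossible since $p$ is odd. Thus \eqref{3.3} cannot hold.

\subsection{The quotient plane}\label{s3.2}\

\medskip
Replacing $\cS$ by its dual if necessary, we may assume that $Z=\langle z\rangle$ consists of symmetries about the point $x$ fixed by $G$. We show that $\cS\cong W(p)$.

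By \eqref{3.1}, no symmetry $\ne1$ about $x$ in $G$ fixes a point of $\cP$. Let $y\ne x$ be collinear with $x$, and let $m\ne xy$ be a line through $y$. A point $P\ne y$ of $m$ lies in $\cP$, and it is the projection on $m$ of some point $y'\ne y$ collinear with $x$. If $z$ fixed $m$, it would fix $P$. Hence $Z$ is regular on the $p$ lines $\ne xy$ through $y$.

Let $\Pi$ be the set of the $p^2$ orbits of $Z$ on $\cP$. For each of the $p^2+p$ points $y$ as above, let $\ell_y\subset\Pi$ be the set of orbits whose points are collinear with $y$. Then $|\ell_y|=p$, and every line $\ne xy$ through $y$ meets every orbit in $\ell_y$ exactly once. If $y\ne y'$ are on the same line through $x$, then $\ell_y\cap\ell_{y'}=\emptyset$. Otherwise the points collinear with both $y$ and $y'$ are $x$ and $p$ points of $\cP$, so $|\ell_y\cap\ell_{y'}|=1$. Since $(p^2+p)\binom p2=\binom{p^2}2$, any two elements of $\Pi$ lie in exactly one $\ell_y$. Thus $\Pi$ is an affine plane of order $p$, whose parallel classes correspond to the lines through $x$.

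An element of $G$ that acts trivially on $\Pi$ is a symmetry about $x$, and its product with a suitable element of $Z$ fixes a point of $\cP$. So it lies in $Z$. Therefore $G/Z$ is a collineation group of $\Pi$ of order $p^2$. By Theorem~\ref{T2.1}, we may identify $\Pi$ with $\AG(2,p)$.

Label the points of each orbit $P\in\F_p^2$ as $(P,i)$, $i\in\F_p$, in such a way that $z(P,i)=(P,i+1)$. For $Q\ne P$, the point $(P,i)$ is collinear with exactly one point of the orbit $Q$. Write this point as
\begin{equation}\label{3.6}
\bigl(Q,\,i+\alpha(P,Q)\bigr),
\end{equation}
and put $\alpha(P,P)=0$. Then $\alpha(P,Q)$ does not depend on $i$, and
\begin{equation}\label{3.7}
\alpha(Q,P)=-\alpha(P,Q).
\end{equation}
For distinct $P,Q,R$, the sum $\alpha(P,Q)+\alpha(Q,R)+\alpha(R,P)$ vanishes precisely when the three orbits contain three pairwise collinear points, i.e., when some line of $\cS$ meets all three. So for all $P,Q,R\in\F_p^2$,
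\begin{equation}\label{3.8}
\alpha(P,Q)+\alpha(Q,R)+\alpha(R,P)=0\iff P,Q,R\text{ lie on a line of }\AG(2,p).
\end{equation}
(In the language of De Bruyn \cite{DB}, $\AG(2,p)$, $\F_p$ and $\alpha$ form an admissible triple.)

By Lemma~\ref{L3.1} below, $\alpha(P,Q)=c\,[P,Q]+\phi(Q)-\phi(P)$ with $c\ne0$. Give the point $(P,i)$ the new label $(P,c^{-1}(i-\phi(P)))$. Then the lines $\ne xy$ through $y$ are the lifts \eqref{2.1} of $\ell_y$ with $y$ adjoined, and $\cS$ is the geometry (i) of Section~\ref{s2}. Theorem~A is thereby reduced to Lemma~\ref{L3.1}.

\subsection{Determination of $\alpha$}\label{s3.3}\

\medskip
We need the easy half of Hermite's criterion \cite[Lemma 7.3]{LN}: if $f$ permutes $\F_p$, then $\sum_{t\in\F_p}f(t)^k=0$ for $1\le k\le p-2$. Recall also that $\sum_{t\in\F_p}t^m$ equals $-1$ if $m$ is a positive multiple of $p-1$, and equals $0$ for all other $m\ge0$.

\begin{lem}\label{L3.1}
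Let $\alpha:\F_p^2\times\F_p^2\to\F_p$ satisfy \eqref{3.7} and \eqref{3.8}. Then there exist $c\in\F_p^*$ and $\phi:\F_p^2\to\F_p$ such that
\[
\alpha(P,Q)=c\,[P,Q]+\phi(Q)-\phi(P)\qquad\text{for all }P,Q\in\F_p^2.
\]
\end{lem}

\begin{proof}
Let $A(P,Q,R)$ denote the sum in \eqref{3.8}. Put $\phi(P)=\alpha(0,P)$. Subtracting $\phi(Q)-\phi(P)$ from $\alpha(P,Q)$ does not change $A$, so we may assume that
\begin{equation}\label{3.9}
\alpha(0,Q)=0\qquad\text{for all }Q.
\end{equation}
We identify $\alpha$ with the polynomial in $P_1,P_2,Q_1,Q_2$ that represents it and has degree $<p$ in each variable. Then \eqref{3.7} and \eqref{3.9} are polynomial identities, and $\alpha\ne0$ by \eqref{3.8}.

\medskip
$1^\circ$ We claim that $\alpha$ has total degree $\le p-2$ in $Q$, and hence also in $P$.

Let $\ell$ be a line and let $R\in\ell$. For $Q,Q'\in\ell$ we have $A(Q,Q',R)=0$, and therefore
\[
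A(P,Q,R)-A(P,Q',R)=A(P,Q,Q').
\]
It follows from \eqref{3.8} that
\begin{equation}\label{3.10}
Q\mapsto A(P,Q,R)\ \text{is a bijection from $\ell$ to $\F_p$ whenever $P\notin\ell$.}
\end{equation}
If $P\in\ell$, this map is zero. In both cases $\sum_{Q\in\ell}A(P,Q,R)=0$, i.e.,
\[
\sum_{Q\in\ell}\alpha(P,Q)=-\sum_{Q\in\ell}\alpha(Q,R).
\]
The right side does not involve $P$, and the left side vanishes at $P=0$. So for every $P$, the function $\alpha(P,\cdot)$ has sum $0$ on every line. The claim follows from Lemma~\ref{L3.2} below.

\medskip
$2^\circ$ We claim that
\begin{equation}\label{3.11}
\alpha(U+{\tt u}V,\,U+{\tt t}V)=\alpha(U,\,U+{\tt t}V)-\alpha(U,\,U+{\tt u}V)
\end{equation}
as polynomials in ${\tt u}$, ${\tt t}$ and the coordinates of $U$ and $V$.

Let $\beta({\tt u},{\tt t})$ denote the left side. By $1^\circ$, it has degree $\le p-2$ in each of ${\tt u}$ and ${\tt t}$. Put
\[
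D(P,Q)=\sum_{1\le i,j\le2}(Q_i-P_i)(Q_j-P_j)\frac{\partial^2\alpha}{\partial P_i\,\partial Q_j}(P,Q).
\]
The chain rule gives
\begin{equation}\label{3.12}
D(U+{\tt u}V,\,U+{\tt t}V)=({\tt t}-{\tt u})^2\,\frac{\partial^2\beta}{\partial{\tt u}\,\partial{\tt t}}.
\end{equation}
First take $U,V\in\F_p^2$. By \eqref{3.8}, equation \eqref{3.11} holds for all values of ${\tt u},{\tt t}$ in $\F_p$, hence identically in ${\tt u},{\tt t}$. So the right side of \eqref{3.12} is zero, and $D$ vanishes on $\F_p^2\times\F_p^2$. By $1^\circ$, $D$ has degree $\le p-1$ in each variable. Thus $D$ is the zero polynomial.

Now let the coordinates of $U$ and $V$ be indeterminates. By \eqref{3.12}, $\partial^2\beta/\partial{\tt u}\,\partial{\tt t}=0$. Since the exponents of ${\tt u}$ and ${\tt t}$ in $\beta$ are less than $p$, no monomial of $\beta$ involves both. Hence $\beta({\tt u},{\tt t})=\beta(0,{\tt t})+\beta({\tt u},0)-\beta(0,0)$, which is \eqref{3.11} in view of \eqref{3.7}.

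\medskip
$3^\circ$ Let $n$ be the total degree of $\alpha$ in all four variables, and let $\alpha_n$ be its homogeneous part of degree $n$. Comparing terms of degree $n$ in $(U,V)$, we see that \eqref{3.11} also holds for $\alpha_n$. Taking $U=0$ and using \eqref{3.9}, we get
\begin{equation}\label{3.13}
\alpha({\tt u}V,{\tt t}V)=0,\qquad\alpha_n({\tt u}V,{\tt t}V)=0.
\end{equation}
Over the algebraic closure of $\F_p$, the pairs $(uV,tV)$ are exactly the zeros of the irreducible polynomial $[P,Q]$. Therefore
\[
\alpha_n(P,Q)=[P,Q]^e\,F(P,Q),
\]
where $e\ge1$ and $F$ is a form of degree $n-2e$ with $F({\tt u}V,{\tt t}V)\ne0$. Put $d=n-e\ge1$. Since $[U+{\tt u}V,U+{\tt t}V]=({\tt t}-{\tt u})[U,V]$, the part of $\alpha_n(U+{\tt u}V,U+{\tt t}V)$ of degree $d$ in $({\tt u},{\tt t})$ is
\[
[U,V]^e({\tt t}-{\tt u})^eF({\tt u}V,{\tt t}V)\ne0.
\]
By \eqref{3.11} and $1^\circ$, this has the form $C(U,V)({\tt t}^d-{\tt u}^d)$, and
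\begin{equation}\label{3.14}
d\le p-2.
\end{equation}
As $p\nmid d$, the polynomial ${\tt t}^d-{\tt u}^d$ has no repeated factor. Hence $e=1$, $n=d+1$, and
\begin{equation}\label{3.15}
F({\tt u}V,{\tt t}V)=F(0,V)\,\frac{{\tt t}^d-{\tt u}^d}{{\tt t}-{\tt u}}.
\end{equation}
Here $F(0,V)$ is a nonzero form of degree $d-1<p$, so it does not vanish at all nonzero $V\in\F_p^2$. After a linear change of coordinates in $\F_p^2$, we may assume that $\gamma:=F(0,(1,0))\ne0$.

\medskip
$4^\circ$ We claim that $d=1$. By \eqref{3.13}, we can write
\[
\alpha\bigl(({\tt u},{\tt v}),({\tt t},0)\bigr)=-{\tt v}\,f({\tt u},{\tt v},{\tt t}),
\]
where $f$ has total degree $\le d$. Since $[({\tt u},{\tt v}),({\tt t},0)]=-{\tt v}{\tt t}$, it follows from \eqref{3.15} that the part of degree $d$ of $f({\tt u},0,{\tt t})$ is
\begin{equation}\label{3.16}
\gamma\,({\tt t}^d+{\tt u}{\tt t}^{d-1}+\cdots+{\tt u}^{d-1}{\tt t}).
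\end{equation}
Apply \eqref{3.10} with $\ell=\F_p\times\{0\}$ and $R=0$. It shows that $f(u,v,{\tt t})$ is a permutation polynomial of $\F_p$ for all $u\in\F_p$ and $v\in\F_p^*$.

Suppose that $d\ge2$. Put
\[
k=\Bigl\lceil\frac{p-1}d\Bigr\rceil,\qquad m=kd-(p-1).
\]
By \eqref{3.14}, we have $2\le k\le\frac{p-1}2$ and $0\le m\le d-1\le p-3$. Let $h({\tt u},{\tt v})$ be the coefficient of ${\tt t}^{p-1}$ in $f^k$. Since $kd<2(p-1)$, Hermite's criterion gives
\[
h(u,v)=-\sum_{t\in\F_p}f(u,v,t)^k=0\qquad\text{for all }u\in\F_p,\ v\in\F_p^*.
\]
The total degree of $h$ is at most $m\le p-3$, so $h$ is the zero polynomial. On the other hand, by \eqref{3.16}, the coefficient of ${\tt u}^m$ in $h$ equals its coefficient in $\gamma^k(1+{\tt u}+\cdots+{\tt u}^{d-1})^k$. Since $m<d$, this coefficient is
\[
\gamma^k\binom{k+m-1}m.
\]
It is nonzero in $\F_p$ because
\[
k+m-1\le k+d-2\le(k-1)d\le p-2.
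\]
This contradiction shows that $d=1$.

Thus $n=2$. By \eqref{3.7} and \eqref{3.9}, $\alpha$ is a nonzero alternating bilinear form, i.e., $\alpha=c\,[P,Q]$ with $c\ne0$.
\end{proof}

The following fact, used in $1^\circ$, is well known from the theory of Reed--Muller codes.

\begin{lem}\label{L3.2}
Let $g\in\F_p[{\tt u},{\tt v}]$ have degree $<p$ in each variable. If $g$ has sum $0$ on every line of $\AG(2,p)$, then $\deg g\le p-2$.
\end{lem}

\begin{proof}
For $0\le k\le p-1$ and $\lambda\in\F_p$, we have $\sum_{u,v}g(u,v)(u+\lambda v)^k=0$. The left side is a polynomial in $\lambda$ of degree $<p$, so its coefficients vanish. Thus $\sum_{u,v}g(u,v)u^iv^j=0$ whenever $i+j\le p-1$. If $c\,{\tt u}^a{\tt v}^b$ is a term of $g$ of largest total degree, then $\sum_{u,v}g(u,v)u^{p-1-a}v^{p-1-b}=c\ne0$. Hence $a+b\le p-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem B}

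Let $\cS$ have order $(p-1,p+1)$ and let $G\le\Aut\cS$ have order $p^3$. Now $\cS$ has $p^3$ points, every line has $p$ points, and every point is on $p+2$ lines. The group $G$ need not fix a flag, so Subsection~\ref{s3.1} does not apply. In its place we prove that
\begin{equation}\label{4.1}
\text{$G$ has a central subgroup $Z$ of order $p$ whose point orbits are lines.}
\end{equation}

\subsection{The case where $G$ is transitive on points}\

\medskip
This use of Benson's congruence is familiar from the study of point-regular groups; see for example \cite{Yos}. Let $Z$ be any central subgroup of order $p$, and let $1\ne z\in Z$. Since $G$ is regular on points, $z$ has no fixed point. By Theorem~\ref{T2.2}, the number of points that $z$ moves to collinear points is $\equiv p^2\pmod{2p}$, hence is not $0$. The set of these points is invariant under $G$, so it contains all points. Thus each orbit of $Z$ consists of $p$ pairwise collinear points, and \eqref{4.1} holds.

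\subsection{The case where $G$ is not transitive on points}\

\medskip
$1^\circ$ Let $1\ne\theta\in G$ fix a point. We claim that the fixed points and lines of $\theta$ form a $p\times p$ grid.

Every fixed line contains the projection of a fixed point, so it is fixed pointwise. Every fixed point is on $2$ or $p+2$ fixed lines; in the latter case call it {\em full}. A fixed point $R$ not collinear with a full point $P$ is full, since every line through $R$ contains a point collinear with $P$, and that point is fixed.

Suppose that a full point $P$ exists. Choose $Q\ne P$ collinear with $P$, and a fixed line $m\ne PQ$ through $Q$. The $p-1\ge2$ points of $m\setminus\{Q\}$ are full. A fixed point off $m$ is collinear with at most one of them, so it is full. Thus all fixed points other than $Q$ are full, and another choice of $Q$ shows that $Q$ is full as well. Since $\cS$ is connected, $\theta=1$, a contradiction. Hence the fixed points and lines form a generalized quadrangle of order $(p-1,1)$, which is a $p\times p$ grid.

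\medskip
$2^\circ$ By $1^\circ$, the stabilizer in $G$ of a point acts faithfully on the $p+2$ lines through that point. Since $p^2\nmid(p+2)!$, it has order at most $p$. It is not trivial, because $G$ is not transitive. So every point lies in the grid of exactly one subgroup of order $p$. It follows that there are exactly $p$ point stabilizers $H_1,\dots,H_p$, and that their grids $\Gamma_1,\dots,\Gamma_p$ partition the points of $\cS$.

Call a line a {\em transversal} if it is contained in no $\Gamma_i$. Such lines exist, and $G$ permutes them. A transversal meets each $\Gamma_i$ at most once, hence exactly once. An element $h\ne1$ of $H_i$ maps a transversal $m$ to a different transversal, which meets $m$ in a point of $\Gamma_i$. We claim that
\begin{equation}\label{4.2}
\text{no subgroup of $G$ of order $p^2$ contains three of the groups $H_i$.}
\end{equation}
Otherwise $h_k=h_jh_i$ for some distinct $i,j,k$ and nonidentity elements $h_i\in H_i$, $h_j\in H_j$, $h_k\in H_k$. For a transversal $m$, the lines $m$, $h_im$ and $h_jh_im=h_km$ would then form a triangle with vertices in $\Gamma_i$, $\Gamma_j$ and $\Gamma_k$.

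\medskip
$3^\circ$ Each $H_i$ lies in a subgroup of order $p^2$, which is normal and so contains all conjugates of $H_i$. The number of conjugates is a power of $p$, and it is at most $2$ by \eqref{4.2}. Hence $H_i$ is normal, and therefore central. By \eqref{4.2} again, $G=H_1H_2H_3$ is elementary abelian. We regard the subgroups of $G$ of order $p$ and $p^2$ as the points and lines of $\PG(2,p)$. Then no three of $H_1,\dots,H_p$ are collinear, so exactly two lines of $\PG(2,p)$ through $H_i$ contain no other $H_j$. We call them the {\em tangents} at $H_i$.

The group $G$ leaves $\Gamma_i$ invariant and is transitive on its $p^2$ points. Having odd order, it preserves each of the two families of $p$ disjoint lines of $\Gamma_i$. The kernel of its action on a family has order $p^2$ and contains $H_i$. It contains no other $H_j$, since the lines fixed by $H_j$ lie in $\Gamma_j$. The two kernels are distinct, for their intersection fixes $\Gamma_i$ pointwise. So they are the two tangents at $H_i$.

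By Theorem~\ref{T2.3}, $G$ has a subgroup $Z$ of order $p$, different from all $H_i$, such that $ZH_i$ is a tangent at $H_i$ for every $i$. Then $Z$ has no fixed point, and in each $\Gamma_i$ it fixes all lines of one family. These lines are the orbits of $Z$, and \eqref{4.1} holds.

\subsection{The quotient plane}\

\medskip
Let $Z=\langle z\rangle$ be as in \eqref{4.1}, and let $\Pi$ be the set of its $p^2$ point orbits. A line of $\cS$ that is not an orbit meets exactly $p$ orbits; take these sets of $p$ orbits as the lines of $\Pi$. If $P,Q\in\Pi$ are distinct, each point of $P$ is collinear with exactly one point of $Q$, and $Z$ permutes the $p$ joining lines transitively. So $P$ and $Q$ are on exactly one line of $\Pi$, and $\Pi$ is an affine plane of order $p$.

Suppose that $\theta\in G$ acts trivially on $\Pi$. After multiplication by an element of $Z$, it fixes a point. It then fixes the projection of this point on every orbit, and hence fixes every orbit pointwise. So $G/Z$ acts faithfully on $\Pi$, and $\Pi\cong\AG(2,p)$ by Theorem~\ref{T2.1}.

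Label the points and define $\alpha$ as in \eqref{3.6}. Then \eqref{3.7} and \eqref{3.8} hold for the same reasons as before. By Lemma~\ref{L3.1}, the labels can be changed so that the lines of $\cS$ are the orbits $\{P\}\times\F_p$ and the lifts \eqref{2.1}. Hence $\cS\cong AS(p)$, and Theorem~B is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theorems C and D}

Two distinct points are called {\em opposite} if they are not collinear.

\medskip
\noindent{\bf Theorem C.} {\em Let $\cS$ be a generalized quadrangle of order $(p,p)$. If the stabilizer in $\Aut\cS$ of some point $x$ is transitive on the points opposite $x$, then $\cS$ is isomorphic to $W(p)$ or to $Q(4,p)$.}

\begin{proof}
There are $p^3$ points opposite $x$. So $p^3$ divides $|\Aut\cS|$, and Theorem~A applies.
\end{proof}

\noindent{\bf Theorem D.} {\em Let $\cS$ be a thick generalized quadrangle with $p^3$ points. If $\Aut\cS$ is transitive on points, then $\cS$ is isomorphic to $AS(p)$.}

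\begin{proof}
Let $(s,t)$ be the order of $\cS$. Then $(s+1)(st+1)=p^3$ and $1<s+1<st+1$. Hence $s+1=p$ and $st+1=p^2$, i.e., $(s,t)=(p-1,p+1)$. By transitivity, $p^3$ divides $|\Aut\cS|$, and Theorem~B applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Final Remark}

By Theorems~A and B, the Sylow $p$-subgroups of the automorphism group of a new quadrangle of order $(p,p)$ or $(p-1,p+1)$ would have order at most $p^2$. We do not know whether order $p^2$ can be excluded. Two steps of our argument would break down. First, a group of order $p^2$ need not contain a nontrivial symmetry. For instance, the symmetries in a translation group $\F_p^3$ of $Q(4,p)$ form a quadratic cone, and there are planes that meet this cone only at the origin. Second, when a quotient plane does exist, it inherits only a group of order $p$, and Theorem~\ref{T2.1} does not apply.

It is also natural to ask for an analogue of Lemma~\ref{L3.1} over $\F_q$, where $q$ is an odd prime power, with $c\,[P,Q]$ replaced by the image of $[P,Q]$ under an additive bijection of $\F_q$. Our proof does not extend as it stands, because Lemma~\ref{L3.2} is special to prime fields.

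%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
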